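\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FK}{\mathfrak{K}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{defn}[equation]{Definition}
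\newtheorem*{Jconj}{Conjecture $\CJ(N,t)$}

\begin{document}

\title[Special pairs and Jacquet's conjecture]
{On Special Pairs and Jacquet's Conjecture for $p$-adic $\GL_N$
via the Kirillov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adrian, Liu, Stevens and Xu constructed a special pair of Whittaker
functions for minimax unitarizable supercuspidals of~$\GL_N$ of equal
depth and central character, and deduced Jacquet's local converse
conjecture for prime~$N$. We give short proofs of both results by
averaging vectors in the Kirillov model. The first proof uses no theory
of types. The second works for every~$N$: after the standard application
of the functional equation, it needs only the compactness of projective
space and the equality case of an inequality for orthogonal projections.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A recurring aim in representation theory is to recognize an irreducible
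representation from a short list of invariants. For the
group~$G_N=\GL_N(F)$, with~$F$ a non-archimedean local field, the natural
candidates are the gamma factors~$\gamma(s,\pi\times\tau,\psi)$
which~\cite{JPSS83} attaches to generic representations~$\pi$ of~$G_N$
and~$\tau$ of~$G_r$. The local converse problem asks how large~$r$ must
be allowed to become, and Jacquet predicted the following answer.

\begin{conj}[Jacquet]\label{conj:J}
An irreducible generic representation~$\pi$ of~$G_N$ is determined up to
isomorphism by the functions~$\gamma(s,\pi\times\tau,\psi)$,
where~$\tau$ runs over the irreducible generic representations of the
groups~$G_r$ with~$1\le r\le[\frac N2]$.
\end{conj}

We use the terminology of~\cite{ALSX16}. Two irreducible supercuspidal
representations~$\pi_1,\pi_2$ of~$G_N$ satisfy
\emph{hypothesis~$\CH_{\le t}$} when
\[
\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)
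\]
identically in~$s$, whenever~$\tau$ is an irreducible supercuspidal
representation of some~$G_r$ with~$1\le r\le t$.

\begin{Jconj}
For irreducible supercuspidal representations~$\pi_1,\pi_2$ of~$G_N$,
hypothesis~$\CH_{\le t}$ implies~$\pi_1\simeq\pi_2$.
\end{Jconj}

By~\cite[Section~2.4]{JNS15}, Conjecture~\ref{conj:J} follows
once~$\CJ(N,[\frac N2])$ is known for all~$N$. Henniart~\cite{H93}
proved~$\CJ(N,N-1)$, and~$\CJ(N,N-2)$, for~$N\ge3$, was obtained
in~\cite{Ch06,CPS99}. Nien~\cite{N14} settled the analogue of
Conjecture~\ref{conj:J} over finite fields. To carry her argument over
to~$F$, Jiang, Nien and Stevens~\cite{JNS15} introduced \emph{special
pairs} of Whittaker functions. The main result of Adrian, Liu, Stevens
and Xu~\cite[Proposition~7.2]{ALSX16} is that such a pair exists for
\emph{minimax} unitarizable supercuspidals of equal depth and central
character; it yields~$\CJ(N,[\frac N2])$ for prime~$N$. Their proof goes
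through the simple characters and extended maximal simple types
of~\cite{BK93}, and the Whittaker functions built from them
in~\cite{PS08}.

The conjecture was later proved for all~$N$ by Chai~\cite{Cha19} and by
Jacquet and Liu~\cite{JL18}. Like~\cite{JNS15}, both papers start from a
direct consequence of the functional equation, due to Chen, which gives
the agreement of Whittaker functions on about half of a list of~$N$
double cosets (Lemma~\ref{lem:chen} below). The difficulty is to reach
the other half. Chai does so by studying Howe vectors on Bruhat cells and
applying a kernel formula for Bessel functions. Jacquet and Liu argue by
induction on the double coset; each step uses a further functional
equation, whose unipotent integration is then removed by a long sequence
of Fourier inversions.

Here we give short proofs of the existence of special pairs in the
minimax case (Theorem~\ref{thm:minimax}) and of~$\CJ(N,[\frac N2])$ for
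all~$N$ (Theorem~\ref{thm:J}). The first proof uses the stratum given in
the hypothesis and no further part of the construction of supercuspidals.
The second is independent of the first. It reaches all the remaining
double cosets at once, with no induction, Bessel functions, strata or
further use of the functional equation. It does rely on unitarity, which
the argument of~\cite{JL18} does not.

The scheme of the proofs is as follows. After recalling special pairs in
Section~\ref{S:special}, we realize~$\pi_1$ and~$\pi_2$ in
Section~\ref{S:mirabolic} on the same Kirillov space, with the same inner
product and the same Whittaker functional~$\ell$. In both proofs the
vector we need is an average over a compact unipotent subgroup. In
Sections~\ref{S:strata} and~\ref{S:minimax} we average an eigenvector for
a minimax stratum, and find that the result depends only on the depth. In
Section~\ref{S:jacquet} we average any vector not killed by~$\ell$ over a
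large subgroup, and obtain a vector~$\phi\ne0$ such that, for
all~$g\in G_N$,
\[
\ell\circ\pi_1(g^{-1})=\ell\circ\pi_2(g^{-1})
\quad\Longrightarrow\quad
\pi_1(g)\phi=\pi_2(g)\phi .
\]
Over a finite field one would take for~$\phi$ the vector
representing~$\ell$ and pass to adjoints. Over~$F$ there is no such
vector, and the existence of a substitute (Proposition~\ref{prop:key}) is
the main new observation of this paper.

Several other ideas are borrowed. Averaging over compact unipotent
subgroups is the usual construction of Howe vectors (see~\cite{B05}), and
Lemma~\ref{lem:unique} is a variant of their uniqueness in the Kirillov
model (see~\cite[Lemma~3.2]{Cha19}). The use of cyclic bases in
Lemma~\ref{lem:order} comes from~\cite[Section~2]{BH98}, and the valuation
computation there reproves the substance of~\cite[Lemma~6.4]{ALSX16}. The
factorization of~$G_N$ which ends the proof of Theorem~\ref{thm:J} is
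Nien's~\cite{N14}, and it plays the same role as
in~\cite[Section~3]{JNS15}.

\subsection{Notation}

The field~$F$ may have any characteristic. We
write~$\Fo_F$,~$\Fp_F$,~$k_F$ and~$\nu_F$ for its valuation ring, maximal
ideal, residue field and normalized valuation, and likewise for its
finite extensions. We fix a uniformizer~$\varpi$ of~$F$, and a
character~$\psi$ of~$F$ whose kernel contains~$\Fp_F$ but not~$\Fo_F$.

Let~$U_r\subset G_r$ be the group of upper unitriangular matrices, with
the character~$\psi_r(u)=\psi(\sum_i u_{i,i+1})$. Fix~$N\ge2$ and
put~$G=G_N$ and~$U=U_N$. The centre of~$G$ is~$Z$, the mirabolic subgroup
of matrices with last row~$(0,\ldots,0,1)$ is~$P$, and~$Q=ZP$.
Thus~$Q\backslash G$ is a projective space, and is compact. The
algebra~$A$ of~$N\times N$ matrices acts on the space~$V=F^N$ of columns,
whose standard basis is~$v_1,\ldots,v_N$. Representations are smooth and
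complex, and supercuspidal representations are understood to be
irreducible.

\section{Special pairs of Whittaker functions}\label{S:special}

A supercuspidal representation~$\pi$ of~$G$ embeds in~$\Ind_U^G\psi_N$,
uniquely up to a scalar~\cite{GK75}. The elements of the image are the
\emph{Whittaker functions} for~$\pi$; they have compact support
modulo~$ZU$. By irreducibility, two supercuspidal representations which
share a nonzero Whittaker function are isomorphic.

\begin{defn}[\cite{JNS15}]
Let~$\pi_1,\pi_2$ be unitarizable supercuspidal representations of~$G$
with the same central character. Nonzero Whittaker functions~$W_1,W_2$
for~$\pi_1,\pi_2$ form a \emph{special pair} if they agree on~$P$ and if,
for some open subgroup~$\BK$ of~$G$ which is compact modulo the centre,
both satisfy
\[
\Supp(W_i)\subset U\BK
\qquad\text{and}\qquad
W_i(k^{-1})=\overline{W_i(k)}\quad(k\in\BK).
\]
\end{defn}

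\section{Unipotent and mirabolic subgroups}\label{S:mirabolic}

In this section we recall the Kirillov model. Let~$\CS=\ind_U^P\psi_N$ be
the compactly induced representation. We write~$pf$ for the right
translate of~$f\in\CS$ by~$p\in P$, and put
\[
\ell(f)=f(1),\qquad
\langle f,f'\rangle=\int_{U\backslash P}f(p)\overline{f'(p)}\,dp,
\]
where~$dp$ is a right invariant measure.

For a supercuspidal representation~$\pi$ of~$G$, restriction to~$P$ is a
bijection from the space of Whittaker functions for~$\pi$ onto~$\CS$
(\cite{GK75}; see also~\cite[\S5]{BZ76}). \emph{We always use this
bijection to realize~$\pi$ on~$\CS$.} Then~$\pi(p)f=pf$ for~$p\in P$, and
the Whittaker function extending~$f$ is
\[
W^\pi_f(g)=\ell(\pi(g)f).
\]
In particular, two supercuspidal representations with the same central
character coincide on~$Q$.

For a compact open subgroup~$C$ of~$U$, with Haar measure of total
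mass~$1$, we set
\[
M_Cf=\int_C\psi_N(u)^{-1}\,uf\,du .
\]
This is a finite linear combination of translates of~$f$. The
operator~$M_C$ is the orthogonal projection onto the subspace where~$C$
acts by~$\psi_N$. It satisfies~$\ell(M_Cf)=\ell(f)$,
and~$M_C(uf)=\psi_N(u)M_Cf$ for~$u\in C$.

\begin{lem}\label{lem:kirillov}
\begin{enumerate}
\item If~$\pi$ is a unitarizable supercuspidal representation of~$G$,
then~$\pi(G)$ preserves~$\langle\ ,\ \rangle$.
\item Any finite subset of~$\ker\ell$ is killed by some~$M_C$.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness of Whittaker models gives~$\Hom_U(\CS,\psi_N)=\BC\ell$.

(1) The smooth Hermitian dual of~$\CS$ is~$\Ind_U^P\psi_N$. By Frobenius
reciprocity, the~$P$-invariant sesquilinear forms on~$\CS$ therefore
correspond to the elements of~$\Hom_U(\CS,\psi_N)$. So
a~$\pi(G)$-invariant inner product is a multiple of~$\langle\ ,\ \rangle$.

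(2) The kernel of~$\ell$ is spanned by the vectors~$uf-\psi_N(u)f$
with~$u\in U$ and~$f\in\CS$, and~$M_C$ kills such a vector if~$u\in C$.
Every finite subset of~$U$ lies in a compact open subgroup.
\end{proof}

The reader interested only in Jacquet's conjecture can now turn to
Section~\ref{S:jacquet}.

\section{Strata}\label{S:strata}

We recall what is needed to define minimax representations;
see~\cite[Chapter~1]{BK93}. A hereditary order~$\FA$ in~$A$, of period~$e$
and with radical~$\FP$, is the stabilizer of a strictly decreasing chain
of lattices~$(L_i)_{i\in\BZ}$ in~$V$ with~$\varpi L_i=L_{i+e}$. The chain
gives an additive norm~$\lambda(v)=\sup\{i/e\mid v\in L_i\}$ on~$V$, and
\begin{equation}\label{eqn:powers}
\FP^m=\{x\in A\mid\lambda(xv)\ge\lambda(v)+m/e\text{ for all }v\in V\}
\qquad(m\in\BZ).
\end{equation}
Under the self-duality~$(x,y)\mapsto\psi(\tr xy)$ of~$A$, the annihilator
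of~$\FP^m$ is~$\FP^{1-m}$. The normalizer~$\FK(\FA)$ of~$\FA$ in~$G$ is
open and compact modulo~$Z$, and it contains each~$1+\FP^m$, with~$m\ge1$,
as a normal subgroup.

A \emph{minimax stratum}~$[\FA,n,n-1,\beta]$ consists of such an order, an
integer~$n\ge1$, and an element~$\beta\in A$ for which:
\begin{enumerate}
\item $E=F[\beta]$ is a field of degree~$N$ over~$F$,
with~$E^\times\subset\FK(\FA)$ and~$\nu_E(\beta)=-n$;
\item $n$ is prime to~$e$, and the image of~$\varpi^n\beta^e$
generates~$k_E$ over~$k_F$.
\end{enumerate}
By the first condition,~$V$ is a line over~$E$ and~$L_i=\Fp_E^iL_0$.
Hence~$e$ is the ramification index of~$E/F$, the degree of~$k_E/k_F$
is~$N/e$, and
\begin{equation}\label{eqn:Enorm}
\lambda(xv)=\lambda(v)+\nu_E(x)/e\qquad(x\in E,\ v\in V).
\end{equation}
The \emph{depth} of the stratum is~$n/e$.

A supercuspidal representation~$\pi$ \emph{contains} the stratum if some
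nonzero~$f\in\CS$ satisfies
\begin{equation}\label{eqn:eigen}
\pi(1+x)f=\psi(\tr\beta x)f\qquad(x\in\FP^n).
\end{equation}
In that case~$\pi$ is called \emph{minimax}, and its depth is~$n/e$. Note
that~$f$ is fixed by~$1+\FP^{n+1}$.

\section{Minimax strata}\label{S:minimax}

In this section we construct special pairs. For a rational number~$d>0$,
put
\begin{align*}
\FA_d&=\{x\in A\mid\nu_F(x_{ij})\ge(i-j)d\text{ for all }i,j\},\\
H_d&=1+\{x\in A\mid\nu_F(x_{ij})>(i-j+1)d\text{ for all }i,j\}.
\end{align*}

\begin{lem}\label{lem:order}
Let~$[\FA,n,n-1,\beta]$ be a minimax stratum of depth~$d$. Suppose
that~$\psi(\tr\beta x)=\psi_N(1+x)$ for all strictly upper
triangular~$x\in\FP^n$. Then there is~$u\in U$ such that
\[
u^{-1}\FA u=\FA_d\qquad\text{and}\qquad u^{-1}(1+\FP^{n+1})u=H_d .
\]
\end{lem}

\begin{proof}
Let~$\Fb$ and~$\Fu$ be the spaces of upper triangular and strictly upper
triangular matrices, and let~$\eta$ be the matrix with ones just below the
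diagonal and zeros elsewhere. For~$x\in\Fu$ we
have~$\psi_N(1+x)=\psi(\tr\eta x)$. So~$\beta-\eta$ lies in the
annihilator of~$\Fu\cap\FP^n$, which is~$\Fb+\FP^{1-n}$, and we can choose
\[
\beta'\in(\beta+\FP^{1-n})\cap(\eta+\Fb).
\]
Because~$\beta'\in\eta+\Fb$, the matrix~$u$ with
columns~$v_1,\beta'v_1,\ldots,(\beta')^{N-1}v_1$ belongs to~$U$.

We claim that, for~$a_0,\ldots,a_{N-1}\in F$ not all zero,
\begin{equation}\label{eqn:split}
\lambda\Bigl(\sum_ja_j\beta^jv_1\Bigr)
=\lambda(v_1)+\min_j\bigl(\nu_F(a_j)-jd\bigr).
\end{equation}
By~\eqref{eqn:Enorm}, we must see that the terms of least valuation
in~$\sum_ja_j\beta^j$ do not cancel. Let~$a_k\beta^k$ be the first of
them. As~$n$ is prime to~$e$, each of them has index~$k+em$
with~$0\le m<N/e$, and its quotient by~$a_k\beta^k$ lies
in~$\Fo_F^\times(\varpi^n\beta^e)^m$. The images of these powers in~$k_E$
are linearly independent over~$k_F$, which proves the claim.

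Since~$(\beta')^j-\beta^j\in\FP^{1-jn}$, replacing~$\beta$ by~$\beta'$
changes the vector in~\eqref{eqn:split} by one on which~$\lambda$ is
strictly larger. So~\eqref{eqn:split} also holds for~$\beta'$, that is,
with~$uv_{j+1}$ in place of~$\beta^jv_1$. Now~\eqref{eqn:powers} gives
\[
u^{-1}\FP^mu=\{x\in A\mid\nu_F(x_{ij})\ge(i-j)d+m/e\text{ for all }i,j\},
\]
and we take~$m=0$ and~$m=n+1$.
\end{proof}

\begin{lem}\label{lem:support}
Let~$\pi$ be a minimax supercuspidal representation of depth~$d$.
Then~$\FA_d$ is a hereditary order, and~$H_d$ is an open normal subgroup
of~$\BK_d:=\FK(\FA_d)$. Moreover, there is~$f\in\CS$ fixed by~$\pi(H_d)$,
with~$\ell(f)=1$ and~$\Supp(W_f^\pi)\subset U\BK_d$.
\end{lem}

\begin{proof}
Take a minimax stratum and a vector~$f\ne0$ as in~\eqref{eqn:eigen}.
For~$g\in G$, the vector~$\pi(g)f$ satisfies~\eqref{eqn:eigen} for the
stratum~$[g\FA g^{-1},n,n-1,g\beta g^{-1}]$. If~$\ell(\pi(g)f)\ne0$, then
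applying~$\ell$ to that relation shows that this stratum satisfies the
hypothesis of Lemma~\ref{lem:order}. Hence
\begin{equation}\label{eqn:support}
W_f^\pi(g)\ne0\quad\Longrightarrow\quad
\begin{array}{l}
\text{some }g_0\in Ug\text{ has }g_0\FA g_0^{-1}=\FA_d\\
\text{and }g_0(1+\FP^{n+1})g_0^{-1}=H_d .
\end{array}
\end{equation}
Choose one~$g$ with~$W_f^\pi(g)\ne0$. Then~$W_f^\pi(g_0)\ne0$ too. After
conjugating the stratum by~$g_0$ and replacing~$f$ by a multiple
of~$\pi(g_0)f$, we have~$\FA=\FA_d$,~$1+\FP^{n+1}=H_d$ and~$\ell(f)=1$.
For this new stratum and vector,~\eqref{eqn:support} says
that~$\Supp(W_f^\pi)\subset U\BK_d$.
\end{proof}

We keep~$d$ as in Lemma~\ref{lem:support}. The next statement concerns
only the action of~$P$.

\begin{lem}\label{lem:unique}
Suppose that~$\phi\in\CS$ is fixed by~$P\cap H_d$ and that~$U\cap\BK_d$
acts on it by~$\psi_N$. Then~$\phi$ vanishes outside~$U(P\cap H_d)$.
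\end{lem}

\begin{proof}
Embed~$G_j$ in the upper left corner of~$G$, so that~$P=UG_{N-1}$
and~$G_0=\{1\}$. By descending induction, it is enough to show that
if~$1\le j<N$,~$g\in G_j$ and~$\phi(g)\ne0$,
then~$g\in UG_{j-1}(P\cap H_d)$.

Let~$i\le j$, let~$a\in F$ satisfy~$\nu_F(a)\ge(i-j-1)d$, and let~$u\in U$
have~$a$ in position~$(i,j+1)$ and no other nonzero entry off the
diagonal. Then~$u\in\FA_d^\times\subset\BK_d$ and~$gug^{-1}\in U$.
Computing~$\phi(gu)$ in two ways, we find
\[
\psi(a\delta_{ji})=\psi_N(u)=\psi_N(gug^{-1})=\psi(ag_{ji}).
\]
This holds for all such~$a$, so~$\nu_F(g_{ji}-\delta_{ji})>(j-i+1)d$.
Therefore the matrix~$h$ which has the~$j$-th row of~$g$, and the other
rows of the identity, lies in~$P\cap H_d$. The element~$gh^{-1}$ of~$G_j$
has the~$j$-th row of the identity, so it lies in~$UG_{j-1}$.
\end{proof}

We can now prove the main result of~\cite{ALSX16}.

\begin{thm}\label{thm:minimax}
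If two minimax unitarizable supercuspidal representations~$\pi_1,\pi_2$
of~$G$ have equal depths and equal central characters, then they admit a
special pair of Whittaker functions.
\end{thm}

\begin{proof}
Let~$d$ be the depth, let~$f_i$ be the vector which
Lemma~\ref{lem:support} gives for~$\pi_i$, and
put~$\phi_i=M_{U\cap\BK_d}f_i$. Then~$\ell(\phi_i)=1$. Being a linear
combination of~$\BK_d$-translates of~$f_i$, the vector~$\phi_i$ is fixed
by~$\pi_i(H_d)$, and~$W_i:=W^{\pi_i}_{\phi_i}$ is supported in~$U\BK_d$.

By Lemma~\ref{lem:unique}, the function~$\phi_i$ vanishes
outside~$U(P\cap H_d)$, while~$\phi_i(uh)=\psi_N(u)$ for~$u\in U$
and~$h\in P\cap H_d$. So~$\phi_1$ and~$\phi_2$ are the same
function~$\phi$; in other words,~$W_1$ and~$W_2$ agree on~$P$.

This formula for~$\phi$ also shows
that~$\langle f,\phi\rangle=\ell(f)\langle\phi,\phi\rangle$
whenever~$f\in\CS$ is fixed by~$P\cap H_d$. For~$k\in\BK_d$ we may
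take~$f=\pi_i(k)\phi$, and we obtain
\[
W_i(k)=\frac{\langle\pi_i(k)\phi,\phi\rangle}{\langle\phi,\phi\rangle}.
\]
Lemma~\ref{lem:kirillov}(1) now gives~$W_i(k^{-1})=\overline{W_i(k)}$.
\end{proof}

\section{Jacquet's conjecture}\label{S:jacquet}

In this section~$\pi_1,\pi_2$ are arbitrary supercuspidal representations
of~$G$ with the same central character. The last condition costs nothing:
it follows from the equality of the gamma factors of the twists by
characters of~$F^\times$~\cite[Corollary~2.7]{JNS15}. Put
\[
\Omega=\{g\in G\mid\ell\circ\pi_1(g)=\ell\circ\pi_2(g)\text{ on }\CS\}.
\]
Then~$1\in\Omega$ and~$U\Omega Q=\Omega$.

Gamma factors enter through the following lemma, which is a restatement
of~\cite[Proposition~3.1]{Ch06}. We include the proof for completeness.

\begin{lem}\label{lem:chen}
Suppose that~$\pi_1,\pi_2$ satisfy~$\CH_{\le t}$, where~$1\le t<N$.
Let~$Y$ be the~$(t+1)$-dimensional space of row vectors whose
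first~$N-t-1$ entries are zero. If the last row of~$g\in G$ lies in~$Y$,
then~$g^{-1}\in\Omega$.
\end{lem}

\begin{proof}
Let the first nonzero entry of the last row of~$g$ be in position~$N-r$,
so that~$0\le r\le t$. Then~$g\in Q\alpha_r^{-1}U$,
where~$\alpha_r=\left(\begin{smallmatrix}0&I_{N-r}\\I_r&0\end{smallmatrix}\right)$.
So it suffices to show that~$\alpha_r\in\Omega$, and we may
assume~$r\ge1$.

Let~$f\in\CS$ and~$W_i=W_f^{\pi_i}$. Let~$\tau$ be an irreducible generic
representation of~$G_r$, with central character~$\omega_\tau$, and
let~$W'$ lie in its~$\psi_r^{-1}$-Whittaker model. After a change of
variable, the functional equation~\cite[Theorem~2.7]{JPSS83} with no
unipotent integration on the dual side is the identity of meromorphic
functions
\begin{multline*}
\int W_i\begin{pmatrix}0&I_{N-r}\\h&0\end{pmatrix}
W'(h)\,|\det h|^{s-1+\frac{N-r}2}\,dh
=\omega_\tau(-1)^{N-1}\gamma(s,\pi_i\times\tau,\psi)\\
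\times\iint W_i\begin{pmatrix}h&0&0\\x&I_{N-r-1}&0\\0&0&1\end{pmatrix}
W'(h)\,|\det h|^{s-\frac{N-r}2}\,dx\,dh .
\end{multline*}
Here~$h$ runs over~$U_r\backslash G_r$ and~$x$ over
the~$(N-r-1)\times r$ matrices. The double integral involves
only~$W_i|_P=f$. The gamma factor is also independent of~$i$, because it
is the product of the gamma factors for the members of the supercuspidal
support of~$\tau$~\cite[Theorem~3.1]{JPSS83}. Hence the function
\[
D(h)=(W_1-W_2)\begin{pmatrix}0&I_{N-r}\\h&0\end{pmatrix},
\]
which belongs to~$\ind_{U_r}^{G_r}\psi_r$,
satisfies~$\int D(h)W'(h)\,dh=0$ for all~$\tau$ and~$W'$. The only element
of~$\ind_{U_r}^{G_r}\psi_r$ with this property is
zero~\cite[Section~3.2]{JS85}. Thus~$W_1(\alpha_r)=W_2(\alpha_r)$, for
every~$f$.
\end{proof}

The next proposition makes no assumption on gamma factors.

\begin{prop}\label{prop:key}
If~$\pi_1,\pi_2$ are unitarizable, there is~$\phi\in\CS$
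with~$\ell(\phi)=1$ such that
\[
\pi_1(g)\phi=\pi_2(g)\phi\qquad\text{for all }g\in\Omega^{-1}.
\]
\end{prop}

\begin{proof}
For~$g\in G$, put~$T_g=\pi_2(g)^{-1}\pi_1(g)$. This is an isometry
of~$\CS$, by Lemma~\ref{lem:kirillov}(1). As~$\pi_1$ and~$\pi_2$ coincide
on~$Q$, we have
\[
T_{qg}=T_g\quad(q\in Q),\qquad\qquad T_g\,u=u\,T_{gu}\quad(u\in U).
\]
Moreover,~$\ell\circ T_g=\ell$ for~$g\in\Omega^{-1}$, by the definition
of~$\Omega$.

Choose any~$f\in\CS$ with~$\ell(f)=1$. The map~$g\mapsto T_gf$ is locally
constant, since~$T_{gk}f=T_gf$ as soon as~$\pi_1(k)$ fixes~$f$
and~$\pi_2(k)$ fixes~$T_gf$. It factors through the compact
space~$Q\backslash G$, so it takes only finitely many values. The
vectors~$T_gf-f$, for~$g\in\Omega^{-1}$, therefore form a finite subset
of~$\ker\ell$. By Lemma~\ref{lem:kirillov}(2), there is a single compact
open subgroup~$C$ of~$U$ such that
\[
M_CT_gf=M_Cf\qquad\text{for all }g\in\Omega^{-1}.
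\]

Put~$\phi=M_Cf$, so that~$\ell(\phi)=1$, and let~$g\in\Omega^{-1}$.
Since~$gC\subset\Omega^{-1}$,
\[
M_CT_g\phi
=\int_C\psi_N(u)^{-1}M_C\bigl(u\,T_{gu}f\bigr)\,du
=\int_CM_CT_{gu}f\,du
=\phi .
\]
Thus the orthogonal projection~$M_C$ sends~$T_g\phi$ to~$\phi$, which has
the same length as~$T_g\phi$. This forces~$T_g\phi=\phi$.
\end{proof}

\begin{thm}\label{thm:J}
Conjecture~$\CJ(N,[\frac N2])$ holds for every~$N\ge2$.
\end{thm}

\begin{proof}
Let~$\pi_1,\pi_2$ satisfy~$\CH_{\le t}$, with~$t=[\frac N2]$. Twisting
both by the same real power of~$|\det|$ only translates the variable~$s$.
So we may assume that their common central character is unitary, and then
both are unitarizable. Take~$Y$ as in Lemma~\ref{lem:chen} and~$\phi$ as
in Proposition~\ref{prop:key}.

Let~$x\in G$. Since~$2\dim Y>N$, there is~$g\in G$ whose last row lies
in~$Y\cap Yx$. The last rows of~$g$ and~$gx^{-1}$ both lie in~$Y$, so
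Lemma~\ref{lem:chen} shows that~$g^{-1}$ and~$xg^{-1}$ belong to~$\Omega$.
Hence
\[
W^{\pi_1}_\phi(x)
=\ell\bigl(\pi_1(xg^{-1})\pi_1(g)\phi\bigr)
=\ell\bigl(\pi_2(xg^{-1})\pi_2(g)\phi\bigr)
=W^{\pi_2}_\phi(x).
\]
So~$\pi_1$ and~$\pi_2$ share a nonzero Whittaker function, and they are
isomorphic.
\end{proof}

For prime~$N$ this is~\cite[Corollary~7.3]{ALSX16}. Combined with the
reduction in~\cite[Section~2.4]{JNS15}, it proves Conjecture~\ref{conj:J}
in full.

\begin{thebibliography}{ALSX16}

\bibitem[ALSX16]{ALSX16}
M. Adrian, B. Liu, S. Stevens and P. Xu,
{\it On the Jacquet conjecture on the local converse problem for $p$-adic
$\GL_N$.}
Represent. Theory \textbf{20} (2016), 1--13.
Statement numbers refer to the 2014 preprint, arXiv:1409.4790.

\bibitem[B05]{B05}
E. M. Baruch,
{\it Bessel functions for $\GL(n)$ over a $p$-adic field.}
In: Automorphic representations, $L$-functions and applications: progress
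and prospects, de Gruyter, Berlin, 2005, 1--40.

\bibitem[BZ76]{BZ76}
I. N. Bernstein and A. V. Zelevinsky,
{\it Representations of the group $\GL(n,F)$, where $F$ is a
non-archimedean local field.}
Russian Math. Surveys \textbf{31} (1976), no. 3, 1--68.

\bibitem[BH98]{BH98}
C. Bushnell and G. Henniart,
{\it Supercuspidal representations of $\GL_n$: explicit Whittaker
functions.}
J. Algebra \textbf{209} (1998), 270--287.

\bibitem[BK93]{BK93}
C. Bushnell and P. Kutzko,
{\it The admissible dual of $\GL(N)$ via compact open subgroups.}
Annals of Mathematics Studies \textbf{129}, Princeton University Press,
1993.

\bibitem[Cha19]{Cha19}
J. Chai,
{\it Bessel functions and local converse conjecture of Jacquet.}
J. Eur. Math. Soc. \textbf{21} (2019), 1703--1728. arXiv:1601.05450.

\bibitem[Ch06]{Ch06}
J.-P. Chen,
{\it The $n\times(n-2)$ local converse theorem for $\GL(n)$ over a
$p$-adic field.}
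J. Number Theory \textbf{120} (2006), 193--205.

\bibitem[CPS99]{CPS99}
J. W. Cogdell and I. I. Piatetski-Shapiro,
{\it Converse theorems for $\GL_n$, II.}
J. Reine Angew. Math. \textbf{507} (1999), 165--188.

\bibitem[GK75]{GK75}
I. M. Gelfand and D. A. Kazhdan,
{\it Representations of the group $\GL(n,K)$ where $K$ is a local field.}
In: Lie groups and their representations, Halsted, New York, 1975,
95--118.

\bibitem[H93]{H93}
G. Henniart,
{\it Caract\'erisation de la correspondance de Langlands locale par les
facteurs $\varepsilon$ de paires.}
Invent. Math. \textbf{113} (1993), 339--350.

\bibitem[JL18]{JL18}
H. Jacquet and B. Liu,
{\it On the local converse theorem for $p$-adic $\GL_n$.}
Amer. J. Math. \textbf{140} (2018), 1399--1422. arXiv:1601.03656.

\bibitem[JPSS83]{JPSS83}
H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
{\it Rankin--Selberg convolutions.}
Amer. J. Math. \textbf{105} (1983), 367--464.

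\bibitem[JS85]{JS85}
H. Jacquet and J. Shalika,
{\it A lemma on highly ramified $\varepsilon$-factors.}
Math. Ann. \textbf{271} (1985), 319--332.

\bibitem[JNS15]{JNS15}
D. Jiang, C. Nien and S. Stevens,
{\it Towards the Jacquet conjecture on the local converse problem for
$p$-adic $\GL_n$.}
J. Eur. Math. Soc. \textbf{17} (2015), 991--1007.

\bibitem[N14]{N14}
C. Nien,
{\it A proof of the finite field analogue of Jacquet's conjecture.}
Amer. J. Math. \textbf{136} (2014), 653--674.

\bibitem[PS08]{PS08}
V. Pa\v{s}k\={u}nas and S. Stevens,
{\it On the realization of maximal simple types and epsilon factors of
pairs.}
Amer. J. Math. \textbf{130} (2008), 1211--1261.

\end{thebibliography}
\end{document}
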